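\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{float}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\textbf{Proof}: }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ord}{\operatorname{ord}}

\title{Complete classification of polynomial Seiberg-Witten geometries for rank two theories with eight supercharges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Seiberg-Witten (SW) geometries of rank two theories in 4d, 5d and 6d have been constructed from the ansatz $y^2=F(x,ux+v)$, with $F$ found by a search. We prove that this ansatz is forced, and we determine all $F$. We assume that the curve is polynomial in the Coulomb branch operators, is irreducible in codimension one, and obeys a power counting bound. Scale invariance is not assumed. The special K\"ahler condition then leaves two normal forms. They comprise 49 types of 4d geometry, 57 of 5d geometry and 2 of 6d geometry, besides three types with a free vector multiplet. We also show that a geometry previously listed as six-dimensional is equivalent to a five-dimensional one. Finally, we prove the ansatz for polynomial hyperelliptic families of every rank $r\geq 3$ in the standard frame, where no growth bound is needed.}

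\begin{document}
\maketitle
\flushbottom

\section{Introduction}

The Coulomb branch solution of many rank two theories with eight supercharges is a family of genus two curves $y^2=f(x;u,v)$ over the plane of Coulomb branch operators. The special K\"ahler condition is a nonlinear differential equation for $f$, and the classification problem is to find its solutions.

Xie \cite{Xie3} constructed many solutions for 4d theories and for 5d and 6d Kaluza-Klein (KK) theories. One starts from a one-parameter family $y^2=F(x,t)$, selected by its singular fiber at $t=\infty$, and replaces $t$ by a polynomial containing the Coulomb branch operators. This substitution is an ansatz, and Xie and Yu \cite{XieYu} asked whether there are other solutions. The functions $F$ for non-conformal theories come from a search which is not claimed to be exhaustive. The closest completeness result is due to Argyres and Martone \cite{AM1}. They scanned the allowed pairs of scaling dimensions and found fourteen polynomial geometries, but their method requires scale invariance.

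In this paper we solve the problem without scale invariance and without the ansatz. Suppose that $f$ is a polynomial, that the curve is reduced and irreducible away from finitely many vacua, and that $f$ obeys a power counting bound (see section \ref{sec:assume}). We prove that after a polynomial change of $(u,v)$ the curve takes one of two forms:
\begin{align}
\text{Class I:}&\quad \boxed{y^2=a(x)z^2+2b(x)z+c(x)}\,, & z&=ux+v, \label{classI}\\
\text{Class II:}&\quad \boxed{y^2=Z^3+A(x)Z+B(x)}\,, & Z&=mx^2+ux+v. \label{classII}
\end{align}
Here $a,b,c,A,B$ have degrees at most $4,5,6,4,6$, and $m$ is a constant. The solutions fall into the discrete types counted in table \ref{tab:summary}.

\begin{table}[H]
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
Dimension & Genus one curve $E_\infty$ & Class I & Class II & Total\\ \hline
4d theory & worse than nodal & 37 & 12 & 49\\ \hline
5d theory & nodal & 46 & 11 & 57\\ \hline
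6d theory & smooth & 1 & 1 & 2\\ \hline
\end{tabular}
\caption{Number of types of SW geometry. The curve $E_\infty$ is defined in section \ref{sec:types}. Three further types contain a free vector multiplet.}
\label{tab:summary}
\end{table}

The argument has the following steps.
\begin{enumerate}
\item The special K\"ahler condition defines a second order ordinary differential equation on the Coulomb branch. It does not depend on the choice of coordinates, and its coefficients are polynomials.
\item We bound the degrees of these coefficients by following two colliding branch points at infinity. The bound is strong enough to reduce the equation to $v''=0$, which is the ansatz (theorem \ref{thm:ansatz}).
\item The SW curves are then the double covers of the lines in $\PP^2$, branched along a fixed sextic. Power counting says that the sextic has a non-ADE point, and this gives the two normal forms (theorem \ref{thm:normal}).
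\item The sextic is an invariant of the geometry. We use it to list the types (theorem \ref{thm:types}) and to read off the UV dimension. The criterion of \cite{Xie3}, which counts loops in the fiber at $t=\infty$, turns out not to be invariant.
\end{enumerate}
Theorem \ref{thm:higher} proves the ansatz for hyperelliptic families of any higher rank.

Several ingredients come from earlier work. The polynomial form of the special K\"ahler condition is from \cite{ACSW}. The idea of recovering a surface from an integrable system of Jacobians is Hurtubise's \cite{Hurtubise}, and the relation between second order equations and rational curves on a surface is described in \cite{Hitchin}. Markushevich \cite{Markushevich} (see also \cite{Sawon}) showed that compact Lagrangian fibrations by Jacobians of integral genus two curves come from double planes. His theorem needs the compact base $\PP^2$, and step 2 is our substitute for compactness. Sextics with a non-ADE point are studied in \cite{Degtyarev,INO}, and the two classes correspond to the Garnier and matrix Painlev\'e families of \cite{Rains,Nakamura}. The enumeration in step 4 overlaps with these works, and many of the individual curves are known. The new statement is that the special K\"ahler condition allows nothing else.

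Section 2 solves the special K\"ahler condition. Section 3 lists the rank two geometries in each dimension. Section 4 treats higher rank, and section 5 concludes. The appendix relates our assumptions to physical requirements.

\section{Special K\"ahler condition and double covering}

\subsection{Assumptions}
\label{sec:assume}

A genus two curve with a basis of holomorphic differentials can always be written as
\begin{equation}
y^2=f(x;u,v)=\sum_{i=0}^6 f_i(u,v)x^i,\qquad \omega_u=\frac{x\,dx}{y},\qquad \omega_v=\frac{dx}{y}.
\end{equation}
We call $f$ a \textbf{polynomial SW family} if the $f_i$ are polynomials and:
\begin{itemize}
\item[(A1)] The generic curve is smooth of genus two.
\item[(A2)] For every cycle $\gamma$, the form $du\oint_\gamma\omega_u+dv\oint_\gamma\omega_v$ is closed. This is the special K\"ahler condition, and the local primitives are the central charges.
\item[(A3)] There are only finitely many $(u,v)$ at which $f$ is the square of a polynomial in $x$, zero included.
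\end{itemize}
Condition (A3) holds whenever the central charges stay finite at finite $(u,v)$; see appendix \ref{app}.

To change coordinates, identify $x$ with the tangent direction $e=(\dot u,\dot v)$ by $x=-\dot v/\dot u$, and put $\epsilon=du\wedge dv$. The differential attached to a tangent vector $\xi$ is
\[
\omega_\xi=\xi^u\omega_u+\xi^v\omega_v=-\frac{\epsilon(e,\xi)\,\epsilon(e,de)}{\sqrt{\dot u^6 f}} .
\]
It depends only on the ratio $\dot u^6f/\epsilon^4$. So $f$ transforms as the tensor
\begin{equation}
\mathbf f=\sum_i f_i\,(-dv)^i\,du^{6-i}\,(du\wedge dv)^{-4}.
\label{tensor}
\end{equation}
A polynomial automorphism of $\CC^2$ has constant Jacobian, so it maps polynomial SW families to polynomial SW families. Two families are \textbf{equivalent} if they differ by such an automorphism and a constant rescaling of $f$.

Give $u$ and $du$ a positive rational weight $\Delta_u$, and give $v$ and $dv$ a positive rational weight $\Delta_v$. Then $x$ has weight $\Delta_v-\Delta_u$. A monomial $u^jv^kx^i$ of $f$ contributes to $\mathbf f$ a term of degree
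\begin{equation}
(j+2-i)\Delta_u+(k+i-4)\Delta_v .
\label{degree}
\end{equation}
Let $D(f)$ be the largest degree which occurs, and let $f^{\rm top}$ be the sum of the monomials of that degree. We say that $f$ obeys \textbf{power counting} if, for some positive weights,
\begin{equation}
\boxed{D(f)\leq 0.}
\end{equation}
A scale invariant curve whose SW differential has dimension one has $D=-2$. Terms multiplied by masses or relevant couplings have lower degree. The limiting value $D=0$ allows the logarithmic growth of central charges found in KK theories. At rank one, the same bound on $y^2=x^3+A(u)x+B(u)$ reads $\deg A\le4$ and $\deg B\le 6$, the familiar bound for a rational elliptic surface.

\subsection{A second order equation on the Coulomb branch}

\begin{lemma}\label{lem:ode}
For a polynomial SW family there is a unique $g\in\CC[u,v,x]$, of degree at most three in $x$, such that
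\begin{equation}
\boxed{\partial_uf-x\,\partial_vf+g\,\partial_xf-2f\,\partial_xg=0.}
\label{master}
\end{equation}
Conversely, \eqref{master} implies (A2). The solution curves $v(u)$ of
\begin{equation}
v''=-g(-v';u,v)
\label{ode}
\end{equation}
do not depend on the choice of coordinates.
\end{lemma}

\pf Condition (A2) says that all periods of
\[
\partial_v\omega_u-\partial_u\omega_v=\frac{\partial_uf-x\,\partial_vf}{2y^3}\,dx
\]
vanish. This differential is odd under $y\to-y$ and regular at $x=\infty$. At the finite branch points it has at most double poles and no residues. So its periods vanish exactly when it equals $d(g/y)$ with $g$ a polynomial in $x$ of degree at most three. This is \eqref{master}.

Equation \eqref{master} is a linear system for the four coefficients of $g$. For $h\ne0$ we have
\begin{equation}
h\,\partial_xf-2f\,\partial_xh=h^3\,\partial_x(f/h^2),
\label{kernel}
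\end{equation}
so the system has rank four wherever $f$ is not a square. By Cramer's rule, $g$ is unique, rational in $(u,v)$, and regular at all such points. By (A3) it has no polar curve, so it is a polynomial.

Let $x_i(u,v)$ be a simple root of $f$. Differentiating $f(x_i;u,v)=0$ and using \eqref{master} gives
\begin{equation}
g(x_i)=\partial_ux_i-x_i\,\partial_vx_i .
\label{roots}
\end{equation}
Hence the integral curves of $v'=-x_i$, which are the null curves of $\mathbf f$, solve \eqref{ode}. Now write \eqref{ode} as an equality between $\dot u\ddot v-\dot v\ddot u$ and a cubic form in $(\dot u,\dot v)$. A change of coordinates multiplies $\dot u\ddot v-\dot v\ddot u$ by the Jacobian and adds a cubic form, so it preserves this class of equations. A cubic is fixed by four values, and at least four of the six null directions have finite slope in both coordinate systems. The two equations therefore agree.
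\epf

\subsection{Behavior at infinity}

We regard $f^{\rm top}$ as a binary sextic. We call it a \textbf{sixth power} if its six roots in $\PP^1$ coincide for generic $(u,v)$.

\begin{lemma}\label{lem:bound}
If $f^{\rm top}$ is not a sixth power, then every monomial of $g$ has weight at most $\Delta_v-2\Delta_u$.
\end{lemma}

\pf Scale the weights to be integers, and let $\sigma_s(u,v)=(s^{-\Delta_u}u,s^{-\Delta_v}v)$. The tensor $s^{D(f)}\sigma_s^*\mathbf f$ corresponds to a family $f^s=f^{\rm top}+O(s)$. It solves \eqref{master} with
\[
g^s=s^{\Delta_v-2\Delta_u}\,g\big(s^{\Delta_u-\Delta_v}x;\,s^{-\Delta_u}u,\,s^{-\Delta_v}v\big).
\]
We must show that $g^s$ has no pole at $s=0$.

Suppose that $g^s=s^{-k}(h+O(s))$ with $k\geq1$ and $h\neq0$. The leading order of \eqref{master}, together with \eqref{kernel}, gives $f^{\rm top}=\kappa(u,v)h^2$. Since $f^{\rm top}$ is not a sixth power, the binary cubic $h$ has two distinct roots, and so it has a simple root $x_0$. We may take $x_0$ finite, because exchanging $u$ and $v$ sends $x$ to $1/x$.

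Near a generic $(u,v)$ and near $s=0$, exactly two roots of $f^s$ are close to $x_0$. By Weierstrass preparation they are $x_\pm=\rho\pm\sqrt q$, with $\rho$ and $q$ holomorphic in $(u,v,s)$. By (A1), $q$ is not identically zero, so $q=s^n(q_0(u,v)+O(s))$ with $q_0\not\equiv0$. Subtracting the two equations \eqref{roots} gives
\[
\frac{g^s(x_+)-g^s(x_-)}{x_+-x_-}=\frac{\partial_uq-\rho\,\partial_vq}{2q}-\partial_v\rho .
\]
At a point where $q_0\ne0$, the right side stays bounded as $s\to0$. The left side is $s^{-k}(\partial_xh(x_0)+o(1))$, which diverges because $x_0$ is a simple root of $h$. This is a contradiction.
\epf

The lemma allows $f^{\rm top}$ to be a perfect square. This is needed for asymptotically free theories, such as $y^2=(x^3+ux+v)^2-\Lambda^6$.

\begin{theorem}\label{thm:ansatz}
Let $f$ be a polynomial SW family. Suppose that $f^{\rm top}$ is not a sixth power for some positive weights, ordered so that $\Delta_u\le\Delta_v$. Then after a shift $v\to v+\varphi(u)$, with $\varphi$ a polynomial of weight at most $\Delta_v$,
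\begin{equation}
\boxed{f=F(x,ux+v),}
\label{ansatz}
\end{equation}
where $F(x,z)$ is a polynomial of total degree at most six.
\end{theorem}

\pf The weight of $x$ is non-negative, and both $x$ and $v$ have weight larger than $\Delta_v-2\Delta_u$. By lemma \ref{lem:bound}, $g$ is therefore a polynomial in $u$ alone. Choose $\varphi$ with $\varphi''=g$ and $\varphi(0)=\varphi'(0)=0$; it has weight at most $\Delta_v$. In the coordinates $(u,v+\varphi)$, equation \eqref{ode} becomes $v''=0$, so $g=0$ there by lemma \ref{lem:ode}.

Equation \eqref{master} now reads $\partial_uf=x\,\partial_vf$. This gives \eqref{ansatz} with $F(x,z)=f(x;0,z)=\sum_jF_j(x)z^j$. Finally, $\partial_u^jf|_{u=v=0}=j!\,x^jF_j$ has degree at most six, so $\deg F_j\le 6-j$.
\epf

\noindent\textbf{Example}: Some condition at infinity is necessary. For distinct constants $c_i$, the family $f=\prod_{i=1}^3(x^2-4v^3-c_i)$ satisfies (A1)--(A3), with $g=-6v^2$. The equation $v''=6v^2$ is solved by Weierstrass functions, whose graphs are not algebraic curves. No polynomial automorphism maps them to lines, so this family is not equivalent to \eqref{ansatz}.

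\begin{lemma}\label{lem:pc}
If a polynomial SW family obeys power counting, then there are polynomial coordinates and positive weights for which $D(f)\le0$ and $f^{\rm top}$ is not a sixth power.
\end{lemma}

\pf Normalize $\Delta_u+\Delta_v=1$, and consider all coordinates and weights with $D\le0$. By (A1), $f_0$ and $f_1$ are not both zero, and neither are $f_5$ and $f_6$. So \eqref{degree} gives $\Delta_u\le3\Delta_v$ and $\Delta_v\le3\Delta_u$. The weights thus lie in $[\frac14,\frac34]$, and only finitely many monomials can occur. For each set of monomials, $D$ is a piecewise linear function of $\Delta_u$ with rational coefficients. We may therefore choose coordinates and weights which minimize $D$.

Suppose that $f^{\rm top}$ is then a sixth power. By Gauss's lemma the top part of $\mathbf f$ is $\kappa\,\ell^6\epsilon^{-4}$, where the function $\kappa$ and the one-form $\ell$ are polynomial and weighted homogeneous. Since $D\le0$, the weight of $\ell$ is at most $2/3$.

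Say $\Delta_u\le\Delta_v$. The forms $v\,du$, $u\,dv$ and $v\,dv$ have weight at least one, so $\ell=\alpha\,dv+\beta u^j du$ with $\alpha,\beta$ constant. If $\alpha=0$, we absorb $u^{6j}$ into $\kappa$. If $\alpha\ne0$, a homogeneous change of $v$ makes $\ell=dv$ and leaves $D$ unchanged. After renaming the coordinates we may thus assume $\ell=du$.

Every top monomial now has $i=0$, and its degree is $(j+2)\Delta_u+(k-4)\Delta_v\le0$. In particular $k<4$. Decreasing $\Delta_u$ and increasing $\Delta_v$ by a small amount lowers all these degrees, and so it lowers $D$. This contradicts minimality.
\epf

\subsection{Double covering of the plane}

Homogenize $F$ to a sextic form $F(x,w,z)$. The family \eqref{ansatz} consists of the preimages of the lines $z=ux+vw$ in the double plane
\[
X:\ y^2=F(x,w,z),\qquad \Omega=\frac{dz\wedge dx}{y}\quad\text{in the chart } w=1 .
\]
These are all the lines which miss the point $p=[x:w:z]=[0:0:1]$. Condition (A1) says that the sextic is reduced, i.e.\ it has no repeated factor.

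\begin{lemma}\label{lem:unique}
Two polynomial SW families of the form \eqref{ansatz} are equivalent if and only if their sextics differ by a projective transformation fixing $p$.
\end{lemma}

\pf By lemma \ref{lem:ode}, an equivalence preserves the equation $v''=0$. So it maps a generic line isomorphically onto a line, and it has degree one. In terms of \eqref{tensor}, the form $F$ is evaluated at $(x,w,z)=(-dv,\,du,\,v\,du-u\,dv)$. An affine map of $(u,v)$ acts on $(x,w)$ by an arbitrary invertible matrix $M$, and sends $z$ to $(\det M)z$ plus an arbitrary linear form in $(x,w)$. Up to a scalar, these are all the linear maps which fix $p$.
\epf

\begin{theorem}\label{thm:normal}
For a polynomial SW family the following statements are equivalent. Each is understood to hold in suitable polynomial coordinates.
\begin{itemize}
\item[(a)] The family obeys power counting.
\item[(b)] The hypothesis of theorem \ref{thm:ansatz} holds, and in the coordinates \eqref{ansatz} a generic line has infinite special K\"ahler area near infinity.
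\item[(c)] The family is \eqref{ansatz}, and the sextic has a non-ADE singularity at $p$.
\item[(d)] The family is of class I or class II.
\end{itemize}
Conversely, every reduced sextic of class I or II defines a polynomial SW family.
\end{theorem}

\pf (a)$\Rightarrow$(d). Apply lemma \ref{lem:pc} and theorem \ref{thm:ansatz}. The shift by $\varphi$ does not increase $D$. Put $\vartheta=1-\Delta_u/\Delta_v\in[0,1)$. By \eqref{degree}, each monomial $x^iz^j$ of $F$ satisfies
\[
(i-2)\vartheta+(j-2)\le0 .
\]
This excludes $j\ge4$. If $j\le2$ for all monomials, we are in class I. A monomial with $j=3$ requires $i=0$ and $\vartheta\ge\frac12$, and then all monomials satisfy $i+2j\le6$. Rescale $(u,v)$ to make the coefficient of $z^3$ equal to one, complete the cube, and shift $u$ and $v$ by constants. The result is class II.

(d)$\Rightarrow$(a). Take $(\Delta_u,\Delta_v)=(1,1)$ in class I and $(1,2)$ in class II.

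(c)$\Leftrightarrow$(d). A singular point of a reduced plane curve is non-ADE exactly when its multiplicity is at least four, or it is a triple point whose strict transform after one blow-up has a triple point \cite[II.8]{BHPV}. The monomial $x^iz^j$ becomes $x^iw^{6-i-j}$ near $p$, so the first case is class I. In the second case the tangent cone is a cube, which we take to be $w^3$. Substituting $w=xw_1$, the condition on the strict transform becomes $i+2(6-i-j)\ge6$. This is $i+2j\le6$, which is class II.

(b)$\Leftrightarrow$(c). First, both classes satisfy the hypothesis of theorem \ref{thm:ansatz}. Indeed, for the weights $(1,1)$ we have $f^{\rm top}=F_j(x)(ux+v)^j$ with $j\le3$. This has both a moving root and a fixed root if $j>0$, and six distinct roots if $j=0$.

Next, the metric is $\|\xi\|^2\propto\int|\omega_\xi|^2$. Move a generic line to $u=0$. Then $w=0$ contains no singular point of the sextic other than $p$. The area of $|v|>R$ is proportional to the integral of $|\Omega|^2$ over $|z|>R|w|$. For large $R$, this region contains a neighborhood of $p$ and stays away from the other singular points. The form $\Omega$ generates the canonical sheaf of $X$. It is square integrable near a point exactly when that point is smooth or a rational singularity \cite{Laufer}. For a double cover, this means that the branch curve has at worst an ADE singularity \cite[III.7]{BHPV}.

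For the converse, (A1) holds because the sextic is reduced, and (A2) holds with $g=0$. If (A3) failed, $F$ would restrict to a square on a one-parameter family of lines. These would be the tangent lines of a component, or the lines through a singular point $p'\neq p$. A generic tangent line meets the sextic in four further simple points. A generic line through $p'$ also has a simple intersection, unless the sextic consists of six lines through $p'$. That is impossible because $p$ is singular.
\epf

Statement (b) does not use power counting. Its first half holds whenever the metric is scale invariant up to logarithms in some direction at infinity (appendix \ref{app}). Its second half is a non-compactness condition on the Coulomb branch.

\section{Seiberg-Witten geometry for rank two theories}

\subsection{Discrete data}
\label{sec:types}

\textbf{The curve at infinity}: In class I, put $\eta=y/z$ and let $z\to\infty$. In class II, put $\zeta=Z/x^2$ and $\eta=y/x^3$, and let $x\to\infty$. We find
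\begin{align*}
\text{I:}&\quad \Omega\to\frac{dz}{z}\wedge\frac{dx}{\eta}, & E_\infty&:\ \eta^2=a(x),\\
\text{II:}&\quad \Omega\to\frac{d\zeta}{\eta}\wedge\frac{dx}{x}, & E_\infty&:\ \eta^2=\zeta^3+A_4\zeta+B_6 .
\end{align*}
Here $A_i$ and $B_i$ are the coefficients of $x^i$. From now on $a,b,c,A,B$ are binary forms of degrees $4,5,6,4,6$, so roots at $x=\infty$ are counted.

A cycle of $E_\infty$ times a large circle gives a period of $\Omega$ which is independent of $(u,v)$. We interpret these periods as KK masses. They form a lattice of rank two if $E_\infty$ is smooth and of rank one if it is nodal, and otherwise there are none. Accordingly we \emph{define} the dimension of the geometry to be six, five or four. This is the rule used for rank one theories in \cite{Xie3}, applied to $E_\infty$.

\textbf{Class I with $a\ne0$}: Let $\delta=b^2-ac$, a form of degree ten. At each multiple root of $a$ we record the label $n=\ord\delta$. If $n\ge3$ and $c$ vanishes at the root, we write $n'$ instead. The type consists of the multiplicities of the roots of $a$ and these labels.

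There is one refinement. For multiplicities $(2,1,1)$ and label $10$, the form $\delta$ is a square, and $b/\sqrt\delta=\pm1$ at each simple root of $a$. We record the product of the two signs.

\textbf{Class I with $a=0$, $b\neq0$}: The type consists of the multiplicities of the roots of $b$. A multiple root is primed if $c$ vanishes there.

\textbf{Class II}: Equation \eqref{classII} is a Weierstrass model over the $x$-line. If it is minimal at every point of $\PP^1$, it defines a rational elliptic surface. The type consists of the Kodaira fiber at $x=\infty$, the embedding of its root lattice in $E_8$, and whether $(\zeta,\eta)=(m,0)$ is a singular point of $E_\infty$.

By lemma \ref{lem:unique}, all these data are invariants. In class I, the shift $z\to z+l$ by a linear form acts as $(a,b,c)\to(a,\,b+al,\,c+2bl+al^2)$ and preserves $\delta$. In class II, a transformation must fix the tangent line $w=0$, so it induces an isomorphism of Weierstrass models which respects the marked value $m$.

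\begin{theorem}\label{thm:types}
A polynomial SW family which obeys power counting is either of exactly one of the $108$ types in table \ref{tab:types}, or it is equivalent to one of
\begin{equation}
y^2=c(x),\qquad y^2=Z^3+\alpha Z+\beta,\qquad y^2=Z^3+\alpha x^4Z+\beta x^6 ,
\label{free}
\end{equation}
with $\alpha,\beta$ constant. Every type in the table occurs.
\end{theorem}

\begin{table}[H]
\centering
\resizebox{\textwidth}{!}{\begin{tabular}{|c|c|l|c|c|}\hline
Class & Roots of $a$ & Further data & Number & Dimension\\ \hline
I & $(1,1,1,1)$ & none & 1 & 6d\\ \hline
I & $(2,1,1)$ & one of $0,2,3,3',4,\dots,9,10_+,10_-$ & 12 & 5d\\ \hline
I & $(2,2)$ & unordered pair from $0,2,3,3',4,\dots,10$ with sum $\le10$ & 34 & 5d\\ \hline
I & $(3,1)$ & one of $0,2,3,4',5',\dots,10'$ & 10 & 4d\\ \hline
I & $(4)$ & one of $0,2,4,5,\dots,10,4',5'$ & 11 & 4d\\ \hline
I & $a=0$ & partition of 5, parts $\ge2$ primed or not & 16 & 4d\\ \hline
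II & & $I_0$ & 1 & 6d\\ \hline
II & & $I_1,\dots,I_9$ ($I_8$ twice); $I_1$ with $m$ at the node & 11 & 5d\\ \hline
II & & $II,III,IV,I_0^*,\dots,I_4^*,IV^*,III^*,II^*$; $II$ with $m$ at the cusp & 12 & 4d\\ \hline
\end{tabular}}
\caption{All types of rank two SW geometry, apart from \eqref{free}.}
\label{tab:types}
\end{table}

In \eqref{free}, every SW curve maps onto a fixed curve of positive genus. So these geometries contain a free vector multiplet.

\medskip
\pf By theorem \ref{thm:normal}, we must list the reduced sextics in the two classes.

\emph{Class I, $a\neq0$.} The sextic is reduced exactly when $\delta\ne0$ and $a,b,c$ have no common double root. Consider a root of $a$ of multiplicity $e\ge2$. If $b$ does not vanish there, then $n=0$; otherwise $n\ge2$. Suppose $n\ge3$.
\begin{itemize}
\item For an unprimed label, $\ord(ac)=e$. If $e=3$, then $n=3$, because $\ord b^2$ is even. If $e=4$, then $\ord b\ge2$, and so $n\ge4$.
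\item For a primed label, $\ord(ac)\ge3$ forces $\ord b\ge2$. Reducedness then gives $\ord c=1$, so $\ord(ac)=e+1$. Hence $n=3$ for $e=2$, $n\ge4$ for $e=3$, and $n\in\{4,5\}$ for $e=4$.
\end{itemize}
The labels add up to at most $\deg\delta=10$. This gives the lists in the table.

To realize given labels, choose $\delta$ with the required orders, and nonzero at the simple roots of $a$. Since $\deg b=5$, we may prescribe $b$ modulo $a$ independently at each root. At simple roots and at labels $0$ and $2$, take $b\equiv\sqrt\delta$, with either sign. At the other labels, take the following, where $t$ is a local coordinate and $\kappa$ is generic:
\[
\begin{array}{c|cccccc}
(e,\text{label}) & (2,n) & (2,3') & (3,\text{any}) & (4,n) & (4,4') & (4,5')\\ \hline
b \bmod t^e & t & 0 & \kappa t^2 & \kappa t^2 & \sqrt\delta+t^3 & 0
\end{array}
\]
Then $c=(b^2-\delta)/a$ is a form of degree six. It has order zero at the unprimed labels $n\ge3$ and order one at the primed labels. At labels $0$ and $2$ we have $\ord b\le1$. So the sextic is reduced and has the required type. For multiplicities $(2,2)$, the pairs whose first label in the listed order is $0,2,3,3',4,5$ number $11,8,6,5,3,1$, for a total of $34$.

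\emph{Class I, $a=0$.} If $b=0$, we obtain the first family in \eqref{free}. Otherwise the sextic is reduced exactly when $b$ and $c$ have no common double root. So $\ord c$ is $0$ or $1$ at each multiple root of $b$, and these choices are independent. The partitions $1^5,\,21^3,\,2^21,\,31^2,\,32,\,41,\,5$ give $1+2+3+2+4+2+2=16$ types.

\emph{Class II.} The sextic is reduced exactly when $4A^3+27B^2\ne0$ and $w^2$ does not divide it. The only monomials not divisible by $w^2$ are $x^6$, $x^4zw$ and $x^5w$. Their coefficients are
\[
m^3+A_4m+B_6,\qquad 3m^2+A_4,\qquad A_3m+B_5 .
\]
All three vanish exactly when the Weierstrass surface is singular at the point $(m,0)$ of the fiber $E_\infty$. So if this point is singular on $E_\infty$, the surface must be smooth there. This happens exactly for the fibers $I_1$ and $II$.

If the model is not minimal, then $(A,B)=(\alpha l^4,\beta l^6)$ for a linear form $l$. This gives the last two families in \eqref{free}. Otherwise we use the classification of rational elliptic surfaces \cite{Persson,OguisoShioda}. The fibers which occur on them are the $21$ in the table. The root lattice of each has a unique embedding in $E_8$, except that $I_8$ has two, and both are realized. With the two special positions of $m$, we obtain $22+2=24$ types.
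\epf

The names of theories given below come from comparison with known curves and lists. They are not part of the theorem.

\subsection{4d theory}

The 4d types are identified in table \ref{tab:4d}. Their scale invariant members include the fourteen geometries of \cite{AM1}. By theorem \ref{thm:normal}, the table also contains every polynomial deformation of those geometries by terms of lower degree which satisfies (A1)--(A3).

\begin{table}[H]
\centering
\resizebox{\textwidth}{!}{\begin{tabular}{|c|c|l|}\hline
Family & Label & Theory\\ \hline
$(3,1)$ & $0,\ 2,\ 3$ & SCFTs with spectrum $(8,6)$, $(6,4)$, $(5,3)$\\ \hline
$(3,1)$ & $n'$, $4\le n\le10$ & $Sp(4)$ with $10-n$ flavors\\ \hline
$(4)$ & $0,\ 2,\ 5'$ & SCFTs with spectrum $(5,4)$, $(4,3)$, $(\frac52,\frac32)$\\ \hline
$(4)$ & $n$, $4\le n\le10$ & $SU(3)$ with $10-n$ flavors\\ \hline
$(4)$ & $4'$ & expected: $SU(2)$ gauging of the $E_6$ SCFT\\ \hline
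$a=0$ & parts $e$ or $e'$ & $A_1$ class $S$ on a sphere, with poles of order $2e$ or $2e-1$\\ \hline
Class II & Kodaira fiber & rank two version of the rank one theory with that fiber at $\infty$\\ \hline
Class II & $II$, $m$ at the cusp & SCFT with spectrum $(10,4)$\\ \hline
\end{tabular}}
\caption{The 49 types of 4d geometry.}
\label{tab:4d}
\end{table}

As a check, the four-dimensional Painlev\'e-type equations come in four series, with $16$, $7$, $9$ and $8$ members \cite{KNS,Kawakami,Nakamura}. These equal the numbers of types with $a=0$, of $Sp(4)$ types, of types $(4)$ with label at least four, and of class II types with a starred fiber.

\subsection{5d theory}

Take $a=x^2w^2$, with unprimed labels $n_1,n_2\ge2$ at $x=0$ and $x=\infty$. Then $b=x\tilde b(x)$ with $\deg\tilde b\le3$, and the curve is
\[
y^2=\big(\tilde b(x)+ux^2+vx\big)^2-\kappa\,x^{n_1-2}\prod_{i=1}^{n_f}(x-m_i),\qquad n_f=10-n_1-n_2 .
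\]
This is the standard curve of 5d $SU(3)$ with $n_f$ flavors and Chern-Simons level $|k|=|n_1-n_2|/2$. The $SO(20)$ and $SU(10)$ geometries of \cite{Xie3} have multiplicities $(2,1,1)$ and $(2,2)$, with all labels zero. Class II with fiber $I_n$ and generic $m$ corresponds to the rank two $E_{9-n}$ theories.

\noindent\textbf{Example}: The labels $(3',7)$ are realized by $y^2=(x^3+ux^2+vx)^2+x$. This is the mirror curve of the non-Lagrangian theory $\CC^3/\mathbb{Z}_5$.

The total can be compared with the M-theory classification \cite{JKKV}, for which \cite{Wang} lists $64$ rank two theories with an isolated singularity. Removing $G_2$ with $0,\dots,5$ flavors and $Sp(4)_0$ with two antisymmetric hypermultiplets leaves $57$, which is our number. We have not matched the two lists theory by theory.

\subsection{6d theory}

There are only two 6d types. Class I with four distinct roots of $a$ corresponds to the $SU(2)$ theory with ten flavors and one tensor multiplet, whose curve is studied in \cite{CHKLW}. Class II with smooth $E_\infty$ corresponds to the rank two E-string.

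Many more 6d geometries are listed in \cite{Xie3}, where the criterion is that the fiber at $t=\infty$ has two loops. This criterion depends on the line chosen in the $(u,v)$ plane, as the following example shows.

\noindent\textbf{Example}: The $SO(20)$ geometries listed in \cite{Xie3} as five- and six-dimensional have the sextics
\[
F_{\rm 5d}=x^5z+x(x+w)w^2z^2,\qquad F_{\rm 6d}=x^5z+x(x+w)(x-w)^2z^2 .
\]
Direct substitution gives
\begin{equation}
F_{\rm 5d}\Big(x,\frac{w-x}{2},8z\Big)=8\,F_{\rm 6d}(x,w,z).
\end{equation}
By lemma \ref{lem:unique}, they are the same SW geometry. This conclusion does not depend on our definition of the dimension.

Every entry in the 6d tables of \cite{Xie3} has $a=x(x+1)(x-1)^2$ or $a=(x+1)^2(x-1)^2$. So $E_\infty$ is nodal, and all these entries belong to 5d types. A 6d geometry with a $D_{10}$ point is $y^2=x^5z+x\,a_3(x)z^2$, where $x\,a_3(x)$ has four distinct roots.

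\section{Seiberg-Witten geometry for higher rank theories}

At rank $r$, the papers \cite{XieYu,Xie3} use a hyperelliptic curve of genus $r$, in the frame where the operator $u_i$ corresponds to $x^idx/y$ for $0\le i<r$. For $r\ge3$ this frame is an assumption. Within it, the ansatz follows with no condition at infinity.

\begin{theorem}\label{thm:higher}
Let $r\ge3$, and let $f\in\CC[u_0,\dots,u_{r-1}][x]$ have degree $2r+1$ or $2r+2$ in $x$. Assume that $f$ has distinct roots for generic $u$, and that its coefficients have no common factor. Then $\sum_i du_i\oint_\gamma x^idx/y$ is closed for all $\gamma$ if and only if
\begin{equation}
f=\sum_jF_j(x)P^j,\qquad P=\sum_iu_ix^i,\qquad \deg F_j\le 2r+2-j(r-1).
\label{higher}
\end{equation}
In particular, $f$ is at most quadratic in $P$ when $r\ge6$.
\end{theorem}

\pf Let $d$ act on the $u_i$, let a prime denote $\partial_x$, and put $\theta=\sum_ix^idu_i$. As in lemma \ref{lem:ode}, the closedness condition is equivalent to
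\begin{equation}
\theta\wedge df=2fG'-f'G .
\label{masterr}
\end{equation}
Here $G$ is a two-form with coefficients in $\CC(u)[x]$, of degree at most $r+1$ in $x$. The family \eqref{higher} solves this equation with $G=0$.

Conversely, wedge \eqref{masterr} with $\theta$ to get $f'\,\theta\wedge G=2f\,\theta\wedge G'$. Since $f$ and $f'$ are coprime, $f$ divides $\theta\wedge G$. The latter has degree at most $2r$, so it vanishes. It follows that $\theta\wedge G'=0$, and differentiating $\theta\wedge G=0$ gives $\theta'\wedge G=0$. Hence $G=\phi\,\theta\wedge\theta'$. The function $\phi$ is the coefficient of $du_0\wedge du_1$ in $G$, so it lies in $\CC(u)[x]$. Equation \eqref{masterr} becomes
\[
\theta\wedge df=(2f\phi'-f'\phi)\,\theta\wedge\theta'+2f\phi\,\theta\wedge\theta'' .
\]
The vector field $\xi=\partial_{u_2}-2x\,\partial_{u_1}+x^2\partial_{u_0}$ satisfies $\theta(\xi)=\theta'(\xi)=0$ and $\theta''(\xi)=2$. Contracting with $\xi$ gives
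\[
\xi f=4\phi f .
\]
The coefficients of $f$ have no common factor, so $\phi\in\CC[u,x]$ by Gauss's lemma. But $\xi$ lowers the total degree in $u$, so $\phi=0$. Thus $\theta\wedge df=0$, which says that $\partial_{u_i}f=x^i\partial_{u_0}f$. So $f=\sum_jF_j(x)P^j$. The degree bound follows from $\partial_{u_{r-1}}^jf|_{u=0}=j!\,x^{j(r-1)}F_j$.
\epf

\section{Conclusion}

We have classified the polynomial rank two SW families which obey power counting. Each comes from a plane sextic with a non-ADE point, and the pair is unique up to projective transformations. The substitution used in \cite{XieYu,Xie3} is therefore a consequence of the special K\"ahler condition, and the search for one-parameter families is replaced by the normal forms \eqref{classI} and \eqref{classII}.

The result classifies geometries rather than field theories, since one geometry can have several physical interpretations \cite{AM1}. It also does not cover curves with poles in $(u,v)$, such as those of $\mathcal N=4$ $SU(3)$ theory \cite{AM3} and of pure $PSU(3)$ theory \cite{FLNS}. For these curves equation \eqref{ode} still exists, but its coefficients are rational. Extending the classification to them requires an analysis of its poles.

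\appendix

\section{Physical origin of the assumptions}
\label{app}

\textbf{Finite central charges imply (A3)}: Suppose that $f$ is a square along a curve. Near a generic point of this curve, choose local coordinates in which it is $v=0$. Assume that the central charges stay bounded, uniformly in small $u$, as $v\to0$ along a ray.

By Cauchy's estimate, their $u$-derivatives at $u=0$ are bounded. These are the periods of $\omega_u$. By the Riemann bilinear relation, $\int|x|^2|f|^{-1}d^2x$ is then bounded, and by Fatou's lemma this integral is finite at $v=0$. So $f=h^2$ there with $h\ne0$, and $x\,dx/h$ is a nonzero square integrable rational one-form on $\PP^1$. No such form exists.

\medskip
\noindent\textbf{Asymptotic scaling implies the hypothesis of theorem \ref{thm:ansatz}}: Use the notation of lemma \ref{lem:bound}. Assume that at generic $(u,v)$, the ratio of the two eigenvalues of the metric pulled back by $\sigma_s$ is bounded by a power of $|\log|s||$ as $s\to0$. This is the expected behavior of a conformal or asymptotically free 4d theory. It is also expected for a KK theory, in a region where $\log u$ and $\log v$ are the large scalar fields.

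The pulled back metric is a constant multiple of the metric of $f^s$. Suppose that $f^{\rm top}$ is a sixth power, with root $x_0$, which we may take finite. Then all roots of $f^s$ lie within a distance $\varepsilon=C|s|^{1/6}$ of $x_0$, for some constant $C$. On $|x-x_0|>2\varepsilon$, the function $|f^s|$ is comparable to $|x-x_0|^6$. Consider
\[
\frac{\|\partial_u-x_0\partial_v\|^2}{\|\partial_v\|^2}
=\frac{\int|x-x_0|^2\,|f^s|^{-1}d^2x}{\int|f^s|^{-1}d^2x}.
\]
The outer region contributes $O(\varepsilon^{-2})$ to the numerator, and at least a constant times $\varepsilon^{-4}$ to the denominator. The inner part of the numerator is at most $4\varepsilon^2$ times the denominator. So the ratio is $O(|s|^{1/3})$, which contradicts the assumption.

\end{document}
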